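\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Uniformly convex lattices and r.i.\ spaces]
{Uniformly Convex Lattices and Rearrangement Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct separable uniformly convex Banach lattices which do not
embed isomorphically into any separable rearrangement invariant
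function space. In particular, a separable superreflexive Banach
lattice need not embed into a superreflexive rearrangement invariant
space. The obstruction is a martingale inequality which requires no
assumption on the Boyd indices, type or cotype of the target.
\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}
\section{Introduction}

An unconditional structure can often be placed inside a symmetric one
without damage to its geometry. For instance, every superreflexive
space with an unconditional basis is isomorphic to a complemented
subspace of a superreflexive rearrangement invariant (r.i.) function
space \cite{JMST}. It is natural to expect an embedding theorem of
this kind for separable superreflexive Banach lattices. The question
is recorded as open in the recent survey of de Hevia and Tradacete
\cite{HT}.

We show that the answer is negative, and that it remains negative if
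nothing but separability is asked of the r.i.\ space. Separability
cannot be dropped, since a nonseparable r.i.\ space contains
$\ell_\infty$. In \S1 we fix notation and compare the result with
earlier work. In \S2 we construct, for $1<p<q<\infty$, a $p$-convex
and $q$-concave sequence lattice $Y_{p,q}$ in which certain complex
martingales of length $m$ have unconditional constants growing like a
power of $m$. The construction is a variant of one due to Qiu
\cite{Q}. In \S3 we prove that if $1\le p<2$ and $L_p(Y)$ embeds into
a separable r.i.\ space, then the corresponding constants of $Y$ are
$O(\log m)$. Hence for $1<p<2$ the uniformly convex lattice
$L_p(Y_{p,q})$ embeds into no separable r.i.\ space on $[0,1]$ or
$[0,\infty)$ (Corollary~\ref{cor:main}).

\section{Background and the embedding problem}

Our terminology for Banach lattices and r.i.\ function spaces is that
of \cite{LT}. An \emph{embedding} is a linear isomorphism onto a
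subspace; it need not respect the order. We write $L_p(Y)$ for the
Bochner space $L_p([0,1];Y)$, $\mu$ for Lebesgue measure, and $f^*$
for the decreasing rearrangement of $|f|$. The notation $f\prec g$
means that $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$. A
\emph{simple} function takes finitely many values and has support of
finite measure.

\begin{prob}\label{prob:main} (See \cite{HT}.)
Does every separable superreflexive Banach lattice embed into a
separable superreflexive r.i.\ space?
\end{prob}

Embeddings of lattices into r.i.\ spaces have been studied mainly
under convexity and concavity assumptions on the target. Under such
assumptions an embedding can often be replaced by a lattice embedding
\cite{JMST,HK}. The earlier results closest to ours, however, concern
martingales.

\begin{remark}\label{rem:aldous}
The argument of Aldous \cite{A} shows that $Y$ is a UMD space whenever
$L_p(Y)$, $1<p<\infty$, embeds into a space with an unconditional
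basis. Bourgain \cite{Bo} constructed superreflexive lattices which
are not UMD. Since a superreflexive r.i.\ space has an unconditional
basis \cite[\S2.c]{LT}, these results can be combined to answer
Problem~\ref{prob:main} as it is stated. We have not seen this
recorded. That reasoning depends on the unconditionality of the Haar
system, and so it says nothing about targets with a trivial Boyd
index, even reflexive ones. Our proof covers all separable targets
and does not use it.
\end{remark}

We need only the following elementary properties of r.i.\ spaces.

\begin{fact}\label{fact:ri} \cite[\S\S1.a, 2.a]{LT}
Let $X$ be a separable r.i.\ space on $[0,1]$ or $[0,\infty)$.
\begin{itemize}
\item[(a)] $X$ is order continuous. Thus the dominated convergence
theorem holds in $X$, the simple functions are dense, and for $f\in X$
we have $\|f\one_B\|\to0$ as $\mu(B)\to0$.
\item[(b)] Restriction to a bounded interval $I$ is a bounded operator
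from $X$ to $L_1(I)$.
\item[(c)] If $f,g$ are simple and $f\prec g$, then $\|f\|\le\|g\|$.
In particular, averaging a simple function over the atoms of a finite
partition of a set of finite measure does not increase its norm.
\end{itemize}
A nonseparable r.i.\ space is not order continuous, and it contains a
copy of $\ell_\infty$.
\end{fact}

\begin{remark}\label{rem:reduce}
A separable r.i.\ space $X$ on $[0,1]$ embeds into the separable
r.i.\ space on $[0,\infty)$ with norm
$\max(\|f^*\one_{[0,1]}\|_X,\|f\|_1)$. Also, an embedding of a real
lattice into a real r.i.\ space extends to an embedding of their
complexifications. So it suffices to consider complex r.i.\ spaces on
$[0,\infty)$, and we do so from now on.
\end{remark}

For $0<s\le1$ let $D_sf(t)=f(t/s)$. This is a positive linear
operator, and
$$\mu(|D_sf|>t)=s\,\mu(|f|>t)\qquad(t>0).$$

Three classical inequalities from probability will be used, in
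addition to Doob's maximal inequality.

\begin{fact}\label{fact:burk} \cite{Bu}
If $(u_k)$ is a finite martingale difference sequence with complex
values, $\ep_k=\pm1$ and $r\ge2$, then
$\|\sum\ep_ku_k\|_r\le2r\|\sum u_k\|_r$. (Apply Burkholder's
inequality, whose constant is $r-1$, to the real and imaginary parts.)
\end{fact}

\begin{fact}\label{fact:es} (Efron--Stein; \cite[Theorem 3.1]{BLM}.)
Let $\Phi$ be a bounded function of independent random variables
$\xi_1,\dots,\xi_N$, and let $\Phi^{(j)}$ be obtained by replacing
$\xi_j$ with an independent copy. Then
$\operatorname{Var}\Phi\le\frac12\sum_j\E(\Phi-\Phi^{(j)})^2$.
\end{fact}

\begin{fact}\label{fact:levy} (L\'evy; \cite[Proposition 2.3]{LeT}.)
If $y_1,\dots,y_N$ are independent symmetric complex random variables,
then $\PP(\max_j|y_j|>t)\le2\,\PP(|\sum_jy_j|>t)$ for all $t>0$.
\end{fact}

Our invariant is a discrete form of the analytic UMD constant of
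Garling \cite{G}. Let $\Gamma=\{1,i,-1,-i\}$, with the uniform
probability.

\begin{defn}\label{def:beta}
Let $Y$ be a complex Banach space. A \emph{$\Gamma$-martingale of
length $m$} in $Y$ is a function $f=\sum_{k=1}^md_k$ on $\Gamma^m$,
where
$$d_k(z)=z_k\,v_k(z_1,\dots,z_{k-1}),\qquad
v_k:\Gamma^{k-1}\to Y .$$
We denote by $\beta_{p,m}(Y)$ the least $\beta$ such that
$$\Big\|\sum_{k=1}^m\ep_kd_k\Big\|_{L_p(\Gamma^m;Y)}
\le\beta\,\Big\|\sum_{k=1}^md_k\Big\|_{L_p(\Gamma^m;Y)}$$
for all such martingales and all signs $\ep_k=\pm1$.
\end{defn}

Each $d_k$ is a difference of two conditional expectations of $f$.
Hence $\|d_k\|_p\le2\|f\|_p$, and $\beta_{p,m}(Y)\le2m$ for every $Y$.

\section{Lattices with large martingale constants}

Fix $1<p<q<\infty$. Define finite-dimensional lattices by
$$Y_0=\C,\qquad Y_{n+1}=\ell_p^4\big(\ell_q^2(Y_n)\big).$$
We index the outer sum by $\Gamma$. Thus an element of $Y_{n+1}$ is a
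family $(y_\tau,y'_\tau)_{\tau\in\Gamma}$ of pairs from $Y_n$, with
norm
$$\Big(\sum_{\tau\in\Gamma}
\big(\|y_\tau\|^q+\|y'_\tau\|^q\big)^{p/q}\Big)^{1/p}.$$
Qiu \cite{Q} proved that the UMD and analytic UMD constants of such
iterated spaces grow exponentially with $n$. We need in addition to
control the length of the martingales and to have them defined on
$\Gamma^m$, so we give an explicit version of his iteration.

For $\Lambda>0$ define $a,b>0$ by
\begin{equation}\label{eq:ab}
a^p=\sum_{\tau\ne-1}\big(|1+\tau|^q+\Lambda^q\big)^{p/q},\qquad
b^p=1+3\big(1+\Lambda^q\big)^{p/q}.
\end{equation}
Since $p<q$, the difference
$(2^q+\Lambda^q)^{p/q}-(1+\Lambda^q)^{p/q}$ tends to $0$ as
$\Lambda\to\infty$. We may therefore fix $\Lambda$ so that $a<b$.

\begin{lem}\label{lem:example}
For each $n\ge0$ there is a $\Gamma$-martingale $f_n=\sum_kd_k$ in
$Y_n$, of length $m_n=2^{n+1}-1$, such that for all
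$z\in\Gamma^{m_n}$
$$\|f_n(z)\|=a^n\qquad\text{and}\qquad\|M_n(z)\|\ge b^n .$$
Here $M_n=\max_k|d_k|$, with modulus and maximum taken coordinatewise.
\end{lem}

\begin{proof}
Let $f_0(z)=z_1$. Given $f_n$, write a point of $\Gamma^{2m_n+1}$ as
$(z',\zeta,z'')$ with $z',z''\in\Gamma^{m_n}$ and $\zeta\in\Gamma$,
and put
$$f_{n+1}(z',\zeta,z'')=
\Big((1+\zeta\tau)f_n(z'),\ 
\Lambda\one_{\{\zeta\tau\ne-1\}}f_n(z'')\Big)_{\tau\in\Gamma}.$$
This is a $\Gamma$-martingale. Its differences are, in order,
$$\big(d_k(z'),0\big)_\tau\quad(k\le m_n),\qquad
\zeta\big(\tau f_n(z'),0\big)_\tau,\qquad
\big(0,\Lambda\one_{\{\zeta\tau\ne-1\}}d_k(z'')\big)_\tau\quad(k\le m_n).$$
The first and last groups show that
$$M_{n+1}(z',\zeta,z'')\ge
\Big(M_n(z'),\ \Lambda\one_{\{\zeta\tau\ne-1\}}M_n(z'')\Big)_\tau .$$
As $\tau$ runs through $\Gamma$, so does $\zeta\tau$. Hence
\eqref{eq:ab} gives $\|f_{n+1}\|=a\cdot a^n$ and
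$\|M_{n+1}\|\ge b\cdot b^n$ at every point.
\end{proof}

\begin{thm}\label{thm:example}
Let $Y_{p,q}=(\sum_{n\ge0}\oplus Y_n)_p$. Then
\begin{equation}\label{eq:lower}
\beta_{p,m_n}(Y_{p,q})\ge\beta_{p,m_n}(Y_n)\ge(b/a)^n\qquad(n\ge0).
\end{equation}
The space $L_p(Y_{p,q})$ is a separable Banach lattice which is
$p$-convex and $q$-concave with constants one. In particular it is
uniformly convex and uniformly smooth.
\end{thm}

\begin{proof}
Let $f_n=\sum d_k$ be as in Lemma~\ref{lem:example}. Averaging over
all choices of signs, we have
$\operatorname{Ave}_\ep|\sum\ep_kd_k|\ge M_n$ in every coordinate. By
the triangle inequality,
$$\operatorname{Ave}_\ep\Big\|\sum_k\ep_kd_k\Big\|_p
\ge\|M_n\|_p\ge b^n ,$$
while $\|f_n\|_p=a^n$. This proves \eqref{eq:lower}. The spaces
$\ell_p$, $\ell_q$ and $L_p$ are $p$-convex and $q$-concave with
constants one, and these properties pass to mixed norms. The last
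assertion follows from \cite[Theorem 1.f.1]{LT}.
\end{proof}

\section{Martingales in separable rearrangement invariant spaces}

Throughout this section $X$ is a separable r.i.\ space on
$[0,\infty)$, and the norm of a scalar function is its norm in $X$
unless a subscript says otherwise. Our aim is the following estimate.

\begin{thm}\label{thm:main}
Let $1\le p<2$ and let $Y$ be a complex Banach space. Suppose that
$T:L_p(Y)\to X$ is linear and satisfies
$K^{-1}\|f\|_p\le\|Tf\|\le\|f\|_p$ for all $f$. Then
$$\beta_{p,m}(Y)\le C_p\,K\log(m+1)\qquad(m\ge1),$$
where $C_p$ depends only on $p$.
\end{thm}

We shall place a copy of a given $\Gamma$-martingale in $L_p(Y)$ so
that the image of each difference splits into two pieces, in the
manner of Kadec and Pe{\l}czy\'nski \cite{KP}. The pieces of one kind
are essentially disjoint. Those of the other kind form a scalar
martingale with two special features. Its increments are
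conditionally invariant under multiplication by $i$, and their norms
decay under $D_s$ as $s\to0$. These features take the place of
assumptions on the lower and upper Boyd indices, respectively. We
first study such scalar martingales, and then show how to produce
them.

\begin{defn}\label{def:balanced}
Let $\A$ be a finite algebra of measurable subsets of $[0,\infty)$. A
simple function $u$ is \emph{balanced over $\A$} if
$$\mu(A\cap\{u=z\})=\mu(A\cap\{u=iz\})
\qquad(A\in\A,\ z\in\C\setminus\{0\}).$$
A sequence $(u_k)_{k=1}^m$ of simple functions is \emph{balanced} if
there are finite algebras $\A_0\subseteq\dots\subseteq\A_m$ such that
each $u_k$ is $\A_k$-measurable and balanced over $\A_{k-1}$.
\end{defn}

Restrict a balanced sequence and its algebras to a set of finite
measure containing all the supports. The conditional distribution of
$u_k$ given $\A_{k-1}$ is then invariant under $\Gamma$. In
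particular, $(u_k)$ is a martingale difference sequence.

The next two lemmas are discrete versions of the subharmonicity
argument behind the $L_1$ maximal inequality for analytic martingales
(compare \cite{G}).

\begin{lem}\label{lem:gamma}
There is $0<\gamma<1$ such that
$\frac14\sum_{\tau\in\Gamma}|x+\tau y|^\gamma\ge|x|^\gamma$ for all
$x,y\in\C$.
\end{lem}

\begin{proof}
We may take $x=1$, and we consider $1/2\le\gamma\le1$. For
$|y|\le1/2$ write $(1+y)^{\gamma/2}=\sum_nc_ny^n$, where $c_0=1$,
$c_1=\gamma/2$ and $|c_n|\le1$. Parseval's identity on $\Gamma$ gives
$$\frac14\sum_\tau|1+\tau y|^\gamma
=\sum_{l=0}^3\Big|\sum_{n\equiv l\ (\mathrm{mod}\ 4)}c_ny^n\Big|^2
\ge1+\frac{|y|^2}{16}-O(|y|^4),$$
uniformly in $\gamma$. So the inequality holds for $|y|\le\delta$,
with $\delta>0$ independent of $\gamma$. It is obvious for $|y|\ge2$.
If $\delta\le|y|\le2$ and $\gamma=1$, the inequality is strict,
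because the four numbers $1+\tau y$ have mean $1$ and are not all
real. By compactness it persists on this annulus for some $\gamma<1$.
\end{proof}

\begin{lem}\label{lem:max}
There is an absolute constant $C_0$ with the following property. If
$(u_k)_{k=1}^m$ is balanced, $g_k=u_1+\dots+u_k$ and
$G=\max_k|g_k|$, then $\|G\|\le C_0\|g_m\|$.
\end{lem}

\begin{proof}
We work on a set of finite measure containing the supports. By
Lemma~\ref{lem:gamma}, $(|g_k|^\gamma)$ is a submartingale. Fix $t>0$,
and put $\lambda=g_m^*(t)$ and $\varphi=(|g_m|-\lambda)_+$. Since
$|g_m|^\gamma\le\varphi^\gamma+\lambda^\gamma$, we have
$$G^\gamma\le R^\gamma+\lambda^\gamma,\qquad\text{where}\quad
R=\Big(\max_k\E(\varphi^\gamma\mid\A_k)\Big)^{1/\gamma}.$$
Doob's inequality in $L_{1/\gamma}$ gives
$\|R\|_1\le(1-\gamma)^{-1/\gamma}\|\varphi\|_1$. Hence, with
$C_0=(2/(1-\gamma))^{1/\gamma}$,
$$\int_0^tG^*\le2^{1/\gamma}(\|R\|_1+t\lambda)
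\le C_0(\|\varphi\|_1+t\lambda)=C_0\int_0^tg_m^* .$$
Thus $G\prec C_0g_m$, and Fact~\ref{fact:ri}(c) applies.
\end{proof}

We combine this with a stopping argument of Burkholder--Gundy type
\cite{BG}.

\begin{prop}\label{prop:transform}
There is an absolute constant $C_1$ such that for every balanced
sequence $(u_k)_{k=1}^m$, all signs $\ep_k$ and all $r\ge2$,
$$\Big\|\sum_{k=1}^m\ep_ku_k\Big\|\le
C_1\Big(r\,\Big\|\sum_{k=1}^mu_k\Big\|
+m\sum_{k=1}^m\|D_{e^{-r}}u_k\|\Big).$$
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{lem:max}, and let $g_0=G_0=0$ and
$G_k=\max_{l\le k}|g_l|$. For $j\in\mathbb Z$ put
$$P_{j,k}=\{2^{j-1}<G_{k-1}\le2^j\},\qquad
u_{j,k}=u_k\,\one_{P_{j,k}}\,\one_{\{|u_k|\le3\cdot2^j\}}.$$
Below, $j$ ranges over the finitely many integers for which some
$P_{j,k}$ is nonempty. The set $P_{j,k}$ belongs to $\A_{k-1}$, and
truncation by modulus respects $\Gamma$-invariance. So $(u_{j,k})_k$
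is a martingale difference sequence for each $j$.

Call $k$ exceptional at a given point if $u_k\ne\sum_ju_{j,k}$ there.
In that case $\sum_ju_{j,k}=0$ and $|u_k|>3G_{k-1}$, whence
$G_k>2G_{k-1}$. Since $|u_k|\le2G_k$ always, the sum of $|u_k|$ over
the exceptional indices is at most $4G$. Therefore
\begin{equation}\label{eq:split}
\Big|\sum_k\ep_ku_k\Big|\le4G+\sum_j|h_j|,\qquad\text{where}\quad
h_j=\sum_k\ep_ku_{j,k}.
\end{equation}

Fix $j$. All the $u_{j,k}$ vanish outside $A_j=\{G>2^{j-1}\}$. The
indices $k$ for which a given point lies in $P_{j,k}$ form an interval
$[k_0,k_1]$, if there are any. For $k_0\le k<k_1$ we have
$G_k\le2^j$, so $|u_k|\le2^{j+1}$ and $u_{j,k}=u_k$. Thus
$$\Big|\sum_ku_{j,k}\Big|=|g_{k_1-1}-g_{k_0-1}+u_{j,k_1}|\le5\cdot2^j.$$
By Fact~\ref{fact:burk}, $\|h_j\|_r\le10\,r\,2^j\mu(A_j)^{1/r}$.
Chebyshev's inequality shows that $B_j=\{|h_j|>10\,e\,r\,2^j\}$
satisfies $\mu(B_j)\le e^{-r}\mu(A_j)$. We also have
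$|h_j|\le3m2^j$ and $\sum_j2^j\one_{A_j}\le4G$. So \eqref{eq:split}
yields
\begin{equation}\label{eq:pointwise}
\Big|\sum_k\ep_ku_k\Big|\le(4+40\,e\,r)\,G+3m\sum_j2^j\one_{B_j}.
\end{equation}
Finally,
$$\sum_j2^j\one_{B_j}\prec\sum_j2^j\one_{[0,\,e^{-r}\mu(A_j))}
\le4D_{e^{-r}}G^*,$$
and
$\|D_{e^{-r}}G^*\|=\|D_{e^{-r}}G\|\le\sum_k\|D_{e^{-r}}u_k\|$. Take
norms in \eqref{eq:pointwise} and use Lemma~\ref{lem:max}.
\end{proof}

Next we describe the functions on $[0,1]$ which will play the part of
the coordinates of $\Gamma^m$. Divide $[0,1]$ into $N=4^n$ intervals
of equal length. For $1\le j\le N$ let $\chi_j$ take the values
$1,i,-1,-i$ on the consecutive quarters of the $j$th interval and
vanish elsewhere. A \emph{sign of order $n$} is a function
$$\rho=\sum_{j=1}^N\zeta_j\chi_j,\qquad\zeta_j\in\Gamma .$$
Signs of strictly increasing orders are independent and uniformly
distributed on $\Gamma$.

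The following proposition is the main step, and the only one where
$p<2$ is needed. The use of heavy-tailed coefficients in its proof is
borrowed from Nikishin--Maurey factorization theory \cite{M}.

\begin{prop}\label{prop:step}
Let $1\le p<2$, let $0\le v\in L_\infty[0,1]$, and let $S:L_p\to X$ be
a linear operator with $\|S\varphi\|\le\|v\varphi\|_p$ for all
$\varphi$. Let $\A$ be a finite algebra, $f\in X$, $\eta>0$ and
$0<s\le1/4$. Then there are a sign $\rho$ of arbitrarily large order,
a measurable set $E\subseteq[0,\infty)$, and a simple function $u$
balanced over $\A$, such that
\begin{itemize}
\item[(a)] $\|(S\rho)\one_{E^c}-u\|\le\eta$;
\item[(b)] $\|f\one_E\|\le\eta$;
\item[(c)] $\|D_su\|\le c_p\sqrt s\,\|v\|_p$, where $c_p$ depends only
on $p$.
\end{itemize}
\end{prop}

\begin{proof}
By Fact~\ref{fact:ri}(a) there are a bounded interval $I=[0,V]$ and
$\delta>0$ such that
\begin{equation}\label{eq:I}
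\|f\one_{I^c}\|\le\eta/2,\qquad
\|f\one_B\|\le\eta/2\quad\text{whenever }\mu(B)\le\delta .
\end{equation}
By Fact~\ref{fact:ri}(b) there is $c<\infty$ with
$\|S\varphi\|_{L_1(I)}\le c\|\varphi\|_p$ for all $\varphi$. Let $\Pi$
be the partition of $I$ by the atoms of $\A$.

Put $\theta=(p+2)/2$. On a probability space $\Omega$ take independent
variables $\zeta_j$, uniform on $\Gamma$, and independent symmetric
real variables $\xi_j$ with $\PP(|\xi_j|>t)=t^{-\theta}$ for $t\ge1$.
Since $p<\theta$, the number $\sigma=\|\xi_j\|_p$ is finite, and it
depends only on $p$. For each $n$ let $N=4^n$ and
$a_j=(S\chi_j)\one_I$, and define on $I\times\Omega$
$$F_n(x,\omega)=\sum_{j=1}^N\zeta_j(\omega)a_j(x),\qquad
H_n(x,\omega)=\sum_{j=1}^N\xi_j(\omega)a_j(x).$$
The $|\chi_j|$ are the indicators of a partition of $[0,1]$ into sets
of measure $1/N$. Hence
\begin{equation}\label{eq:moments}
\|a_j\|_1\le cN^{-1/p},\qquad
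\E\int_I|F_n|\le c,\qquad \E\int_I|H_n|\le c\sigma,
\end{equation}
and
\begin{equation}\label{eq:Hnorm}
\E\|H_n(\cdot,\omega)\|^p\le\sigma^p\|v\|_p^p .
\end{equation}

\medskip
\noindent\emph{Step 1: the distributions have nonrandom limits.}
For $A\in\Pi$ let $\nu_{n,A}$ be the distribution of $F_n$ on
$A\times\Omega$, and let $\lambda_n$ be the distribution of $H_n$ on
$I\times\Omega$. These are finite measures on $\C$, and they are tight
by \eqref{eq:moments}. Passing to a subsequence, we may assume that
$\nu_{n,A}\to\nu_A$ and $\lambda_n\to\lambda$ weakly. Each $\nu_A$ is
invariant under multiplication by $i$, because each $\nu_{n,A}$ is.
Put $\nu_n=\sum_A\nu_{n,A}$ and $\nu=\sum_A\nu_A$.

Let $\psi:\C\to\mathbb R$ be bounded and Lipschitz, and let
$\Phi=\int_I\psi(H_n(x,\omega))\,dx$. Replacing $\xi_j$ with an
independent copy $\xi_j'$ changes $\Phi$ by at most
$$C\min\big(1,|\xi_j-\xi_j'|\,\|a_j\|_1\big),$$
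where $C$ depends only on $\psi$ and $I$. Since
$\PP(|\xi_j|>t)\le t^{-\theta}$ for all $t>0$, we have
$\E\min(1,y|\xi_j|)^2\le2y^\theta/(2-\theta)$ for $y\ge0$. So by
Fact~\ref{fact:es} and \eqref{eq:moments},
$$\operatorname{Var}\Phi\le C'\sum_{j=1}^N\|a_j\|_1^\theta
\le C'c^\theta N^{1-\theta/p}\longrightarrow0 .$$
The $\zeta_j$ obey the same tail bound, so the variance of
$\int_A\psi(F_n(x,\omega))\,dx$ also tends to $0$.

Apply this to a countable family of functions $\psi$ which determines
weak convergence, and pass to a further subsequence. Then, for almost
every $\omega$, the distribution of $F_n(\cdot,\omega)$ on each
$A\in\Pi$ tends weakly to $\nu_A$, and that of $H_n(\cdot,\omega)$ on
$I$ tends weakly to $\lambda$. By \eqref{eq:Hnorm} and Fatou's lemma
we can fix such a point $\omega_0$ for which, in addition,
\begin{equation}\label{eq:liminf}
\liminf_n\|H_n(\cdot,\omega_0)\|\le\sigma\|v\|_p .
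\end{equation}

\medskip
\noindent\emph{Step 2: comparison of the limits.}
Fix $n$ and $x\in I$, and let
$\alpha=(\sum_j|a_j(x)|^\theta)^{1/\theta}$. Since $\theta<2$,
Chebyshev's inequality gives
$$\PP(|F_n(x,\cdot)|>t)\le\min\big(1,(\alpha/t)^2\big)
\le\min\big(1,(\alpha/t)^\theta\big).$$
The events $\{|\xi_ja_j(x)|>t\}$ are independent and have
probabilities $\min(1,(|a_j(x)|/t)^\theta)$. Using
Fact~\ref{fact:levy} and the inequality
$1-e^{-y}\ge\frac12\min(1,y)$, we obtain
$$\PP(|H_n(x,\cdot)|>t)\ge\frac12\,\PP\big(\max_j|\xi_ja_j(x)|>t\big)
\ge\frac14\min\big(1,(\alpha/t)^\theta\big).$$
Put $\kappa=(4s)^{1/\theta}$. As $s\le1/4$, we have
$\kappa\le2\sqrt s$, and the last two estimates show that
$$s\,\PP(|F_n(x,\cdot)|>t)\le\PP(|H_n(x,\cdot)|>t/\kappa).$$
Integrating over $I$ gives
$s\,\nu_n(|z|>t)\le\lambda_n(|z|>t/\kappa)$. Hence
\begin{equation}\label{eq:tails}
s\,\nu(|z|>t)\le\lambda(|z|>t/\kappa)
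\end{equation}
for all but countably many $t>0$, and so for all $t>0$ by right
continuity.

Let $F$ and $H$ be the nonnegative decreasing functions, vanishing off
$I$, whose distributions on $I$ are those of $|z|$ under $\nu$ and
$\lambda$. Then \eqref{eq:tails} says that $D_sF\le\kappa H$ a.e. By
Step~1, $H_n(\cdot,\omega_0)^*\to H$ a.e. Dominated convergence and
\eqref{eq:liminf} therefore give $\|\min(H,L)\|\le\sigma\|v\|_p$ for
every $L>0$. Consequently
\begin{equation}\label{eq:decay}
\|D_s\min(F,L)\|\le\kappa\,\|\min(H,L/\kappa)\|
\le2\sigma\sqrt s\,\|v\|_p\qquad(L>0).
\end{equation}

\medskip
\noindent\emph{Step 3: rounding.}
Let $\rho_n=\sum_j\zeta_j(\omega_0)\chi_j$, a sign of order $n$, and
write $y_n=F_n(\cdot,\omega_0)$. Thus $y_n=S\rho_n$ on $I$. Choose
$0<\ep<L$ such that $\nu(|z|\ge L)<\delta$,
$\ep\|\one_I\|<\eta$, and the circles of radii $\ep$ and $L$ are
$\nu$-null. Cut the annulus $\{\ep\le|z|<L\}$ along $\nu$-null circles
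and a $\Gamma$-invariant family of $\nu$-null rays into finitely many
half-open sectors $Q$ of diameter at most $\ep$. We arrange that
multiplication by $i$ permutes the sectors. Choose a point $z_Q$ of
least modulus in the closure of each $Q$, so that $z_{iQ}=iz_Q$.

For $A\in\Pi$ and each $Q$, Step~1 gives
$$\mu(A\cap\{y_n\in Q\})\longrightarrow\nu_A(Q)=\nu_A(iQ).$$
Choose a set $B_{n,A,Q}\subseteq A\cap\{y_n\in Q\}$ of measure
$$\min\Big(\nu_A(Q),\ \min_{\tau\in\Gamma}
\mu(A\cap\{y_n\in\tau Q\})\Big).$$
This number is the same for $Q$ and $iQ$, and it tends to $\nu_A(Q)$.
Define
$$u_n=\sum_{A,Q}z_Q\one_{B_{n,A,Q}},\qquad
E_n=I^c\cup\{x\in I:|y_n(x)|\ge L\}.$$
Then $u_n$ is balanced over $\A$.

The function $(S\rho_n)\one_{E_n^c}-u_n$ is supported in $I$. Its
modulus is at most $L$, and it is at most $\ep$ outside a set whose
measure tends to $0$. So (a) holds for large $n$. Next,
$\limsup_n\mu(E_n\cap I)\le\nu(|z|\ge L)<\delta$, so (b) holds for
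large $n$ by \eqref{eq:I}. Finally, $|u_n|\le L$ and
$$\mu(|u_n|>t)\le\sum_{|z_Q|>t}\nu(Q)\le\nu(|z|>t)\qquad(t>0).$$
Thus $u_n^*\le\min(F,L)$ a.e., and \eqref{eq:decay} gives (c) with
$c_p=2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_k(z)=z_kv_k(z_1,\dots,z_{k-1})$, $k\le m$, be the differences
of a $\Gamma$-martingale in $Y$ with $\|\sum d_k\|_p=1$. Then
$\|v_k\|_p=\|d_k\|_p\le2$. Put
$$r=4\log(m+1),\qquad s=e^{-r}=(m+1)^{-4},\qquad\eta=\frac1{2m^2}.$$

We choose signs $\rho_1,\dots,\rho_m$ of strictly increasing orders,
sets $E_k$, simple functions $u_k,w_k$ and finite algebras $\A_k$ by
induction, starting with the trivial algebra $\A_0$. At stage $k$ let
$V_k=v_k(\rho_1,\dots,\rho_{k-1})$, a bounded $Y$-valued function on
$[0,1]$. Apply Proposition~\ref{prop:step} with
$$S\varphi=T(\varphi V_k),\qquad v=\|V_k(\cdot)\|_Y,\qquad
\A=\A_{k-1},\qquad f=\sum_{l<k}|T(\rho_lV_l)|.$$
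This provides $\rho_k$, $E_k$ and $u_k$. Write $x_k=T(\rho_kV_k)$, and
choose a simple function $w_k$, supported in $E_k$, within $\eta$ of
$x_k\one_{E_k}$. Let $\A_k$ be generated by $\A_{k-1}$, $E_k$, $u_k$
and $w_k$. Then $u_k$ is balanced over $\A_{k-1}$, and
\begin{gather}
\|x_k\one_{E_k^c}-u_k\|\le\eta,\qquad
\|x_k\one_{E_k}-w_k\|\le\eta,\qquad
\|x_k\one_{E_l}\|\le\eta\quad(l>k),\label{eq:errors}\\
\|D_su_k\|\le2c_p(m+1)^{-2}.\label{eq:small}
\end{gather}
Since $(\rho_1,\dots,\rho_m)$ is uniformly distributed on $\Gamma^m$,
\begin{equation}\label{eq:transfer}
\Big\|\sum_kx_k\Big\|\le1,\qquad
\Big\|\sum_k\ep_kd_k\Big\|_p\le K\Big\|\sum_k\ep_kx_k\Big\|
\qquad(\ep_k=\pm1).
\end{equation}

To separate the $w_k$ from one another we move each $E_k$ to its own
copy of the half-line. The space $[0,\infty)\times\{0,\dots,m\}$ is
measure isomorphic to $[0,\infty)$, so we may regard $X$ as a space of
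functions on it. We call $[0,\infty)\times\{k\}$ its $k$th layer. For
$0\le l\le m$ let $\pi_l(t)$ be the largest $k\le l$ with $t\in E_k$,
and let $\pi_l(t)=0$ if there is none. Define
$$J_lg(t,k)=\begin{cases}g(t)&\text{if }k=\pi_l(t),\\
0&\text{otherwise.}\end{cases}$$
The map $J_l$ is linear and preserves distributions, so it is an
isometry. Moreover $J_l$ and $J_{l-1}$ agree on functions which vanish
on $E_l$. Hence $\|J_lg-J_{l-1}g\|\le2\|g\one_{E_l}\|$.

Put $\tilde u_k=J_{k-1}u_k$ and $\tilde w_k=J_kw_k$. Since
$J_kx_k=J_{k-1}(x_k\one_{E_k^c})+J_k(x_k\one_{E_k})$, it follows from
\eqref{eq:errors} that
$$\|J_mx_k-\tilde u_k-\tilde w_k\|\le2(m-k)\eta+2\eta\le\frac1m .$$
Thus for every choice of signs
\begin{equation}\label{eq:model}
\Big\|J_m\sum_k\ep_kx_k-\sum_k\ep_k\tilde u_k
-\sum_k\ep_k\tilde w_k\Big\|\le1 .
\end{equation}

Let $\B_l$ be the finite algebra of sets whose $k$th layer belongs to
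$\A_{\max(k,l)}$ for each $k$. The function $\tilde w_k$ is supported
in the $k$th layer and is $\B_0$-measurable. The function $\tilde u_l$
vanishes on the layers $k\ge l$. On a layer $k<l$ it equals $u_l$
times the indicator of $\{\pi_{l-1}=k\}$, a set in $\A_{l-1}$. So
$\tilde u_l$ is $\B_l$-measurable and balanced over $\B_{l-1}$. That
is, $(\tilde u_l)$ is a balanced sequence.

On a set of finite measure containing all the supports, it follows
that $\sum\tilde w_k$ is the conditional expectation of
$\sum(\tilde w_k+\tilde u_k)$ given $\B_0$. The latter sum has norm at
most $2$, by \eqref{eq:transfer} and \eqref{eq:model}. Since the
$\tilde w_k$ are disjoint, Fact~\ref{fact:ri}(c) gives
$$\Big\|\sum_k\ep_k\tilde w_k\Big\|=\Big\|\sum_k\tilde w_k\Big\|\le2,
\qquad\text{and hence}\qquad\Big\|\sum_k\tilde u_k\Big\|\le4 .$$
The functions $\tilde u_k$ and $u_k$ have the same distribution. So
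Proposition~\ref{prop:transform} and \eqref{eq:small} yield
$$\Big\|\sum_k\ep_k\tilde u_k\Big\|\le C_1(4r+2c_p).$$
Using \eqref{eq:transfer} and \eqref{eq:model} once more, we conclude
that
$$\Big\|\sum_k\ep_kd_k\Big\|_p
\le K\big(3+16\,C_1\log(m+1)+2C_1c_p\big),$$
which is the required estimate.
\end{proof}

\begin{cor}\label{cor:main}
Let $1<p<2$ and $p<q<\infty$. Over either scalar field,
$Z=L_p(Y_{p,q})$ is a separable, uniformly convex and uniformly smooth
Banach lattice, $p$-convex and $q$-concave, which does not embed into
any separable r.i.\ space on $[0,1]$ or $[0,\infty)$. An r.i.\ space
on either interval contains a copy of $Z$ if and only if it contains a
copy of $\ell_\infty$.
\end{cor}

\begin{proof}
The real lattice is obtained by starting from $Y_0=\mathbb R$, and its
complexification is the complex one. The geometric properties of $Z$
come from Theorem~\ref{thm:example}. If $Z$ embedded into a separable
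r.i.\ space, then Remark~\ref{rem:reduce}, Theorem~\ref{thm:main} and
\eqref{eq:lower} would give $K<\infty$ with
$$(b/a)^n\le C_pK(n+1)\log2\qquad(n\ge0).$$
This is impossible, since $b>a$. The last assertion follows from
Fact~\ref{fact:ri}, because $\ell_\infty$ contains every separable
space.
\end{proof}

\begin{remark}
The obstruction cannot be detected on finite-dimensional subspaces.
Indeed, $Z$ is finitely representable in $\ell_p(Y_{p,q})$, which is
superreflexive and has an unconditional basis. By \cite{JMST}, the
finite-dimensional subspaces of $Z$ therefore embed uniformly into a
single superreflexive r.i.\ space.
\end{remark}

Taking $q\le2$ in Corollary~\ref{cor:main} gives examples of cotype
$2$ whose type is as close to $2$ as we wish. The variance estimate in
Proposition~\ref{prop:step} breaks down at $p=2$, and we leave the
following questions open.

\begin{prob}
Is there a separable Banach lattice of type $2$ which embeds into no
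separable r.i.\ space? Can the factor $\log(m+1)$ be removed from
Theorem~\ref{thm:main}?
\end{prob}

\end{document}
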